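# Minimal spectral functions by Riemann sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mogilevskii's description of the minimal spectral functions of an even-order differential operator. It covers operator-valued coefficients, unequal deficiency indices and exit-space extensions. The spectral measure is given by an explicit formula, and one estimate yields both Parseval's identity and uniqueness. The argument also finds the minimal dimension when the boundary condition at the regular endpoint depends on the spectral parameter.

## 1. Earlier work and what is new

Mogilevskii [M1, Theorem 1.1] considers an expression of order $2n$ with Nevanlinna boundary conditions whose coefficients at the regular endpoint are constant and have rank $\hat n$. He proves that there is a spectral function of size $\hat n$, computes it from an $m$-function, shows that no smaller size is possible, and describes all spectral functions of that size. The operator-valued versions are [M1, Theorems 4.11 and 4.14].

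His proof is the only proof of the full statement that I know. It uses:

- the expansion theorem of Štraus [S] and Bruk [B];
- formulas from [M2] for the Green function and the characteristic matrix in terms of the $\gamma$-fields and Weyl functions of a boundary triplet;
- a further identity from [M2], to show that the $m$-function is uniformly strict;
- limit relations for Weyl functions at infinity, to exclude the linear term in the Nevanlinna representation.

The later treatment of first-order systems [M3] also rests on boundary triplets and Weyl functions. The other classical route to the existence of spectral functions is Kreĭn's method of directing functionals [K, LT, FLL].

**What is new.**

1. The proof below uses none of the four listed ingredients and no theorem on directing functionals. Its tools are the Cauchy problem, Lagrange's identity, the spectral theorem and scalar Stieltjes inversion. The expansion theorem is proved along the way.
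2. It applies to every generalized resolvent (Theorem 2), without constancy or triangularity of the boundary conditions.
3. It identifies the correct form of the classification for an infinite-dimensional coefficient space. There "minimal" must refer to inclusion rather than dimension (Section 5.1).

Two ideas are borrowed. Solving $(l-s)u=f$ with compact support and localizing the spectrum near $s$ is Kreĭn's idea. Formula (11) is an exit-space form of Weyl's identity for $\operatorname{Im}m$. The simplification comes from the explicit operator $G(\delta)$ in (8), through which every part of the theorem is proved.

## 2. Setting and statements

### The differential operator

Let $H$ be a separable Hilbert space. Let $l$ be a formally self-adjoint expression of order $2n$ on an interval $[0,b\rangle$, $b\le\infty$, regular at $0$. As in [M1], its coefficients are sufficiently smooth functions with values in the bounded operators on $H$, and the leading coefficient is invertible. If $\dim H<\infty$, the usual local integrability conditions [N] suffice. Inner products are linear in the first argument.

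Let $L_0$ and $L=L_0^*$ be the minimal and maximal operators in $\mathfrak H=L^2([0,b\rangle;H)$. Let $\mathfrak H_c$ consist of the functions vanishing near $b$, and put $\mathcal D_c=\operatorname{dom}L\cap\mathfrak H_c$. In terms of quasi-derivatives, set
$$y^{(1)}=(y^{[0]},\dots,y^{[n-1]}),\qquad y^{(2)}=(y^{[2n-1]},\dots,y^{[n]}),$$
$$\tilde y=(y^{(1)},y^{(2)})\in\mathbb H:=H^n\oplus H^n,\qquad J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix},\qquad \partial y=-J\tilde y(0).$$
A function $y\in\mathcal D_c$ with $\partial y=0$ lies in $\operatorname{dom}L_0$.

Let $Y(t,\lambda):\mathbb H\to H$ solve $l[Y]=\lambda Y$ with $\tilde Y(0,\lambda)=I$, and put
$$\hat f(\lambda)=\int_0^b Y(t,\bar\lambda)^*f(t)\,dt,\qquad f\in\mathfrak H_c .$$
We need three elementary facts.

**(a)** For $y\in\mathcal D_c$, Lagrange's identity reads
$$(Ly,z)-(y,l[z])=(\partial y,\tilde z(0)).\tag{1}$$
Here $z$ need only belong to $\operatorname{dom}L$ locally. Taking $z=Y(\cdot,\bar\lambda)\eta$ gives
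$$\widehat{Ly}(\lambda)-\lambda\hat y(\lambda)=\partial y.\tag{2}$$

**(b)** For $f\in\mathfrak H_c$, solve $(l-\lambda)u_\lambda=f$ with zero Cauchy data to the right of the support of $f$. Then $u_\lambda\in\mathcal D_c$, and $\|u_\lambda\|$ is locally bounded in $\lambda$. By (2), $\partial u_\lambda=\hat f(\lambda)$.

**(c)** There is a linear map $U:\mathbb H\to\mathcal D_c$ with $\partial U=I$ such that $U$ and $LU$ are bounded into $\mathfrak H$. For smooth coefficients, multiply $Y(\cdot,0)J$ by a smooth scalar cutoff equal to $1$ near $0$. For $\dim H<\infty$, linear independence of the columns of $Y$ shows that $f\mapsto\hat f(0)$ is onto. Then $\partial$ is onto by (b), and any linear right inverse will do.

### Spectral functions and the characteristic matrix

Let $A$ be a self-adjoint extension of $L_0$ in a space $\tilde{\mathfrak H}\supset\mathfrak H$. Let $E$ be its spectral measure and $P$ the orthogonal projection onto $\mathfrak H$. The generalized resolvent $R(\lambda)=P(A-\lambda)^{-1}|_{\mathfrak H}$ satisfies $(L-\lambda)R(\lambda)=I$, because $L=L_0^*$.

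Throughout, $\Phi:K_\Phi\to\mathbb H$ denotes a bounded injective operator with closed range, defined on a Hilbert space $K_\Phi$. Thus $Y\Phi$ is the general "linearly independent system of solutions with constant initial data". Its Fourier transform is $g_f=\Phi^*\hat f$.

A *distribution* is a nondecreasing, strongly left-continuous function $\Sigma$ on $\mathbb R$, with bounded operators as values and $\Sigma(0)=0$. We identify it with its increments $\Sigma(\delta)=\Sigma(\beta)-\Sigma(\alpha)$ on bounded intervals $\delta=[\alpha,\beta)$. It is a *spectral function for $Y\Phi$* if
$$\|E(\delta)f\|^2=\int_\delta(d\Sigma(s)g_f(s),g_f(s))\qquad\text{for all }f\in\mathfrak H_c\text{ and all }\delta.\tag{3}$$
As in [M1], the integral is the limit of the sums $\sum_j(\Sigma(\delta_j)g_f(s_j),g_f(s_j))$. Here the half-open intervals $\delta_j$ partition $\delta$, $s_j\in\overline{\delta_j}$, and the mesh tends to zero. Let $d_{\min}$ be the least value of $\dim K_\Phi$ for which a spectral function exists.

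The *characteristic matrix* $\Omega(\lambda)$ is defined by writing the kernel of $R(\lambda)$ as
$$Y(x,\lambda)\bigl(\Omega(\lambda)+\tfrac12\operatorname{sgn}(t-x)J\bigr)Y(t,\bar\lambda)^*.$$
By variation of constants, this says that $R(\lambda)f$ has initial data $(\Omega(\lambda)+\frac12J)\hat f(\lambda)$ for $f\in\mathfrak H_c$. By (2) and (b), an equivalent definition is
$$\Omega(\lambda)\,\partial y=\tilde z(0),\qquad z=R(\lambda)(L-\lambda)y-\tfrac12y,\qquad y\in\mathcal D_c.\tag{4}$$
Formula (4) does define a bounded operator: if $\partial y=0$, then $z=y/2$ and $\tilde z(0)=0$, while boundedness follows from (1) and (c).

### Mogilevskii's boundary problem

The problem in [M1] consists of the equation $(L-\lambda)y=f$, for nonreal $\lambda$, and the conditions
$$\begin{aligned}N_0y^{(2)}(0)+N_1y^{(1)}(0)+C'_{01}(\lambda)\Gamma'_0y-C'_{11}(\lambda)\Gamma'_1y&=0,\\ C'_{02}(\lambda)\Gamma'_0y-C'_{12}(\lambda)\Gamma'_1y&=0.\end{aligned}\tag{5}$$
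The operator $(N_0\ N_1)$ maps $\mathbb H$ onto a Hilbert space $K$. The boundary values at $b$ form a surjection $(\Gamma_0',\Gamma_1'):\operatorname{dom}L\to\mathcal H_0'\oplus\mathcal H_1'$, where $\mathcal H_1'\subset\mathcal H_0'$, and
$$\lim_{t\uparrow b}(J\tilde y(t),\tilde z(t))=(\Gamma_1'y,\Gamma_0'z)-(\Gamma_0'y,\Gamma_1'z)+i(P_2\Gamma_0'y,P_2\Gamma_0'z).\tag{6}$$
Here $P_2$ projects onto $\mathcal H_0'\ominus\mathcal H_1'$.

The coefficients in (5) are assumed to be of Nevanlinna type [M1, Definition 2.2]. That assumption ensures that the problem is uniquely solvable and that its solution operator is the generalized resolvent $R(\lambda)$ of some extension $A$ [M2]. This standard fact is what gives (3) a meaning for the problem (5), so it is presupposed by the statement of the theorem. We make no other use of the Nevanlinna conditions.

Put
$$B=\begin{pmatrix}-N_0^*\\ N_1^*\end{pmatrix}:K\to\mathbb H,\qquad\varphi_N=YB.$$
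The operator $B$ is injective with closed range. Complete it to an invertible operator $W=(B\ \ *)$. The *$m$-function* $m(\lambda)$ is the upper left block of $W^{-1}\Omega(\lambda)(W^{-1})^*$.

**Theorem 1 (Mogilevskii).** *For the problem (5):*

1. *The solution $\varphi_N$ has exactly one spectral function $\Sigma_N$, and*
$$\Sigma_N(s)=\operatorname*{s-lim}_{\eta\downarrow0}\ \operatorname*{w-lim}_{\varepsilon\downarrow0}\ \frac1\pi\int_{-\eta}^{s-\eta}\operatorname{Im}m(x+i\varepsilon)\,dx.\tag{7}$$
2. *$Y\Phi$ has a spectral function if and only if $\operatorname{ran}\Phi\supset\operatorname{ran}B$. Moreover, $d_{\min}=\dim K\ge n\dim H$.*
3. *The spectral functions with smallest $\operatorname{ran}\Phi$ are exactly the functions $X^*\Sigma_NX$ with $X$ invertible. They correspond to the solutions $\varphi_N(X^*)^{-1}$. If $\dim K<\infty$, these are exactly the spectral functions of dimension $d_{\min}$.*

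For $H=\mathbb C$ this contains [M1, Theorem 1.1], with $\hat n=\dim K$. We deduce it from a statement about an arbitrary extension $A$. Put
$$Z=\{\partial y:\ y\in\mathcal D_c,\ \ R(\lambda)(L-\lambda)y=y\ \text{ for both }\lambda=i\text{ and }\lambda=-i\}.$$
Thus $Z$ records the initial data of the compactly supported functions that satisfy the boundary conditions at both points $\pm i$.

**Theorem 2.** *Let $A$ be any self-adjoint extension of $L_0$, possibly in a larger space. Then $Y\Phi$ has a spectral function if and only if $\ker\Phi^*\subset Z$. This spectral function is unique. It is given by the right side of (7) with $m=Q\Omega Q^*$, where $Q$ is any bounded left inverse of $\Phi$.*

## 3. Proof of Theorem 2

### Step 1. The measure

For a bounded Borel set $\delta$, define the bounded operators
$$G(\delta)=E(\delta)LU-AE(\delta)U,\qquad\rho(\delta)=G(\delta)^*G(\delta).$$
If $\delta'\subset\delta$, then $G(\delta')=E(\delta')G(\delta)$, so $\rho(\delta')=G(\delta)^*E(\delta')G(\delta)$. Hence $\rho$ is a positive operator measure on bounded sets and defines a distribution. Write $\rho_\xi(\delta)=(\rho(\delta)\xi,\xi)=\|G(\delta)\xi\|^2$.

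For $y\in\mathcal D_c$, the function $y-U\partial y$ lies in $\operatorname{dom}L_0$, where $L$ and $A$ agree. Therefore
$$E(\delta)Ly-AE(\delta)y=G(\delta)\,\partial y.\tag{8}$$
For an interval $\delta$ of length $|\delta|$ and a point $r\in\overline\delta$, this gives the basic estimate
$$\|E(\delta)(L-r)y-G(\delta)\partial y\|=\|(A-r)E(\delta)y\|\le|\delta|\,\|y\|.\tag{9}$$

### Step 2. $\rho$ is a spectral function for $Y$

Let $f\in\mathfrak H_c$, and take a partition $(\delta_j,s_j)$ of $\delta$. Apply (9) on $\delta_j$, with $r=s_j$ and $y=u_{s_j}$ from (b). The errors lie in the mutually orthogonal spaces $\operatorname{ran}E(\delta_j)$. Hence
$$\Bigl\|E(\delta)f-\sum_jG(\delta_j)\hat f(s_j)\Bigr\|^2\le\sup_{s\in\overline\delta}\|u_s\|^2\sum_j|\delta_j|^2\longrightarrow0\tag{10}$$
as the mesh tends to zero. By the same orthogonality,
$$\Bigl\|\sum_jG(\delta_j)\hat f(s_j)\Bigr\|^2=\sum_j(\rho(\delta_j)\hat f(s_j),\hat f(s_j)).$$
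This proves (3) for $\Phi=I$ and $\Sigma=\rho$.

### Step 3. It is the only one

Let $\sigma$ be a spectral function for $Y$, and write $\sigma_\xi(\delta)=(\sigma(\delta)\xi,\xi)$. Take $y=U\xi$, $r\in\delta$ and $f=(L-r)y$. By (2),
$$\hat f(s)=\xi+(s-r)\hat y(s).$$
For a fixed partition of $\delta$, the expression $p(g)=\bigl(\sum_j(\sigma(\delta_j)g(s_j),g(s_j))\bigr)^{1/2}$ is a seminorm. Therefore $|p(\hat f)-\sigma_\xi(\delta)^{1/2}|\le|\delta|\,p(\hat y)$. Passing to the limit with (3), we get
$$\bigl|\,\|E(\delta)f\|-\sigma_\xi(\delta)^{1/2}\bigr|\le|\delta|\,\|y\|.$$
Together with (9), this gives $|\rho_\xi(\delta)^{1/2}-\sigma_\xi(\delta)^{1/2}|\le2|\delta|\,\|y\|$ for every $\delta$.

Apply this bound to each piece of a partition and use the triangle inequality in Euclidean space:
$$|\rho_\xi(\delta)^{1/2}-\sigma_\xi(\delta)^{1/2}|\le2\|y\|\Bigl(\sum_j|\delta_j|^2\Bigr)^{1/2}\longrightarrow0.$$
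Thus $\sigma=\rho$.

### Step 4. $\operatorname{Im}\Omega$ is the Poisson integral of $\rho$

Let $y\in\mathcal D_c$ and $\nu=\operatorname{Im}\lambda\ne0$. Put $\xi=\partial y$, $f=(L-\lambda)y$ and $w=(A-\lambda)^{-1}f$. We claim that
$$\operatorname{Im}(\Omega(\lambda)\xi,\xi)=\nu\|w-y\|^2=\int_{\mathbb R}\frac{\nu\,d\rho_\xi(s)}{|s-\lambda|^2}.\tag{11}$$

By (8), $(A-\lambda)E(\delta)(w-y)=G(\delta)\xi$ for every bounded Borel set $\delta$. The spectral theorem now gives the second equality.

For the first, let $z=Pw-\frac12y$, so that $(L-\lambda)z=\frac12f$. By (4) and (1),
$$\begin{aligned}(\Omega(\lambda)\xi,\xi)&=(z,Ly)-(Lz,y)\\&=(z,f)-\tfrac12(f,y)-2i\nu(z,y)\\&=(w,f)-\operatorname{Re}(f,y)-2i\nu(w,y)+i\nu\|y\|^2.\end{aligned}$$
Take imaginary parts and use $\operatorname{Im}(w,f)=\nu\|w\|^2$. This proves (11).

### Step 5. The null space of $\rho$

We claim that
$$Z=\{\xi:\rho(\delta)\xi=0\text{ for all }\delta\}.\tag{12}$$

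If $\rho_\xi=0$, take $y=U\xi$. Then (11) gives $w=y$ for every nonreal $\lambda$, so $\xi\in Z$.

Conversely, if $\xi\in Z$, then (4) gives $\Omega(i)\xi=\Omega(-i)\xi=\frac12J\xi$. The left side of (11) therefore takes the same value at $i$ and $-i$. The right side takes the values $\pm\int(1+s^2)^{-1}d\rho_\xi$. Hence $\rho_\xi=0$, that is, $G(\delta)\xi=0$ for all $\delta$.

### Step 6. General $\Phi$

Since $g_f=\Phi^*\hat f$, a distribution $\Sigma$ is a spectral function for $Y\Phi$ exactly when $\Phi\Sigma\Phi^*$ is one for $Y$. By Steps 2 and 3, this means
$$\Phi\Sigma\Phi^*=\rho.\tag{13}$$
Equation (13) forces $\Sigma=Q\rho Q^*$. By (12), it also forces $\ker\Phi^*\subset Z$.

Conversely, suppose $\ker\Phi^*\subset Z$. The range of $I-Q^*\Phi^*$ lies in $\ker\Phi^*$, so $\rho=\rho Q^*\Phi^*$. Taking adjoints gives $\rho=\Phi Q\rho$. Thus $\Sigma=Q\rho Q^*$ solves (13).

Finally, put $\xi=Q^*h$ in (11). For $m=Q\Omega Q^*$ we obtain
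$$\operatorname{Im}(m(\lambda)h,h)=\int_{\mathbb R}\frac{\nu\,d(\Sigma(s)h,h)}{|s-\lambda|^2}.$$
By scalar Stieltjes inversion and polarization, the weak limit in (7) equals $\Sigma^\circ(s-\eta)-\Sigma^\circ(-\eta)$, where $\Sigma^\circ(x)=\frac12(\Sigma(x)+\Sigma(x+0))$. By left continuity, this tends strongly to $\Sigma(s)$ as $\eta\downarrow0$. ∎

## 4. Proof of Theorem 1

For $y\in\mathcal D_c$, the left side of (6) vanishes for every $z$. The form on the right is nondegenerate and $(\Gamma_0',\Gamma_1')$ is onto, so $\Gamma_0'y=0$ and $\Gamma_1'y=0$. On $\mathcal D_c$, the conditions (5) therefore reduce to $B^*\partial y=0$, whatever the value of $\lambda$. Hence
$$Z=\ker B^*.$$

Part 1 is Theorem 2 with $\Phi=B$ and with $Q$ the first block row of $W^{-1}$.

For general $\Phi$, the condition $\ker\Phi^*\subset\ker B^*$ means $\operatorname{ran}\Phi\supset\operatorname{ran}B$, since both ranges are closed. Equivalently, $B=\Phi S$ for a bounded operator $S:K\to K_\Phi$, which is necessarily bounded below. Thus $\dim K_\Phi\ge\dim K$, and $d_{\min}=\dim K$.

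Since $\rho=B\Sigma_NB^*$, equation (13) shows that the spectral function for $Y\Phi$ is
$$\Sigma=S\Sigma_NS^*.$$
The operator $S$ is invertible exactly when $\operatorname{ran}\Phi=\operatorname{ran}B$. If $\dim K<\infty$, this happens exactly when $\dim K_\Phi=\dim K$. Every invertible $S$ occurs, with $\Phi=BS^{-1}$. Setting $X=S^*$ proves part 3.

It remains to show that $\dim K\ge n\dim H$. For $\xi\in Z$, Step 5 and (11) give $\operatorname{Im}(J\xi,\xi)=0$. Since $J^*=-J$, we get $(J\xi,\xi)=0$. By polarization, $JZ\subset Z^\perp=\operatorname{ran}B$. Therefore
$$2n\dim H=\dim Z+\dim Z^\perp\le2\dim K.\qquad∎$$

## 5. Complements

The proof of the main theorem is complete. This section treats the related statements of [M1] and one extension.

### 5.1. Minimality in infinite dimension

In the arXiv text of [M1], Theorem 4.14 asserts that every spectral function of minimal *dimension* has the form $X^*\Sigma_NX$ with $X$ invertible, even when $\dim H=\infty$. Read literally, this fails whenever $\dim H=\infty$ and $\ker B^*\ne\{0\}$. An example is $-y''$ on $[0,\infty)$ with $H=\ell^2$ and $y'(0)=0$.

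Indeed, $K$ and $\mathbb H$ are then both separable and infinite-dimensional, so there is a unitary $\Phi:K\to\mathbb H$. Its spectral function $\Phi^*\rho\Phi$ has dimension $d_{\min}$ and annihilates the nonzero space $\Phi^*Z$.

On the other hand, the values of $\Sigma_N$ have no common nonzero null vector. If $\Sigma_N(\cdot)h=0$, write $h=B^*\xi$. Then $\rho(\cdot)\xi=0$, so $\xi\in\ker B^*$ and $h=0$. The same therefore holds for every $X^*\Sigma_NX$ with $X$ invertible.

Theorem 1(3) is the form of the statement that holds in every dimension.

### 5.2. Orthogonality, multiplicity and inversion

Let $\Sigma$ be the spectral function for $\varphi=Y\Phi$. As in [M1], take $A$ minimal, so that the vectors $E(\delta)f$ with $f\in\mathfrak H_c$ span a dense subspace of $\tilde{\mathfrak H}$.

Realize $L^2(\Sigma)$ as the completion, modulo null vectors, of the step functions $\sum_j\chi_{\delta_j}h_j$. For disjoint $\delta_j$, the squared norm is $\sum_j(\Sigma(\delta_j)h_j,h_j)$. If $g$ is holomorphic near $\overline\delta$, then $\chi_\delta g$ is the limit in this space of $\sum_j\chi_{\delta_j}g(s_j)$. To see this, expand $g$ in Taylor series on short intervals and apply termwise the bound
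$$\|\chi_\delta\,a(\cdot)h\|\le\sup_\delta|a|\;\|\Sigma(\delta)\|^{1/2}\|h\|\qquad(a\text{ scalar}).$$

Define $T(\chi_\delta h)=G(\delta)Q^*h$. Since $\Sigma=Q\rho Q^*$, this extends to an isometry $T:L^2(\Sigma)\to\tilde{\mathfrak H}$ with $T\chi_\delta=E(\delta)T$. Since $G(\delta)$ vanishes on $Z$, we have $G(\delta)=G(\delta)Q^*\Phi^*$. So (10) says that
$$T(\chi_\delta g_f)=E(\delta)f.$$
Hence $T$ is unitary, and the Fourier transform $V:f\mapsto g_f$ extends to $T^{-1}|_{\mathfrak H}$. Three consequences follow.

- **Orthogonality.** $V$ is onto if and only if $\tilde{\mathfrak H}=\mathfrak H$. This is the canonical case, that of constant self-adjoint boundary conditions.

- **Multiplicity.** $A$ is unitarily equivalent to multiplication by $s$ in $L^2(\Sigma)$. The functions $(s-i)^{-1}h$ with $h\in K_\Phi$ belong to this space by (11), and they form a generating subspace. So the spectral multiplicity of $A$ is at most $d_{\min}$.

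- **Inversion.** For piecewise holomorphic $g$ of bounded support and $f\in\mathfrak H_c$,
$$(V^*g,f)=\lim\sum_j(\Sigma(\delta_j)g(s_j),g_f(s_j))=\lim\int_0^b\Bigl(\sum_j\varphi(t,s_j)\Sigma(\delta_j)g(s_j),\,f(t)\Bigr)dt.$$
The inner sums converge locally uniformly in $t$. This follows by expanding $\varphi$ and $g$ in Taylor series and using $\|\sum_ja_j\Sigma(\delta_j)\|\le\max_j|a_j|\,\|\Sigma(\delta)\|$ for real $a_j$. Thus
$$(V^*g)(t)=\int\varphi(t,s)\,d\Sigma(s)\,g(s).$$
Since $V^*V=I$, we get $f=\lim_{\delta\uparrow\mathbb R}\int_\delta\varphi(\cdot,s)\,d\Sigma(s)\,g_f(s)$ in $\mathfrak H$.

For $\Phi=B$, these are the remaining assertions of [M1, Theorem 4.11 and Corollary 4.15].

### 5.3. Conditions depending on $\lambda$ at the regular endpoint

Consider any Nevanlinna boundary condition, and let its terms at $0$ be $N_0(\lambda)y^{(2)}(0)+N_1(\lambda)y^{(1)}(0)$. As in Section 4, the terms at $b$ vanish on $\mathcal D_c$. So $Z$ is the common kernel of the two operators $(-N_0(\pm i)\ \ N_1(\pm i))$. Theorem 2 gives $d_{\min}=\dim Z^\perp$. For $\dim H<\infty$, this reads
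$$d_{\min}=\operatorname{rank}\begin{pmatrix}N_0(i)&N_1(i)\\ N_0(-i)&N_1(-i)\end{pmatrix}.$$
For constant $N_0$ and $N_1$, it is Mogilevskii's number $\hat n$.
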